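\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}

\newcommand\cF{\mathcal{F}}
\newcommand\cI{\mathcal{I}}
\newcommand\cK{\mathcal{K}}
\newcommand\cL{\mathcal{L}}
\newcommand\cM{\mathcal{M}}
\newcommand\cO{\mathcal{O}}
\newcommand\DD{\mathbb{D}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\bE{\mathbf{E}}
\newcommand\NL{\mathrm{NL}^\ast_{\rm hom}}
\newcommand\DR{\mathrm{DR}^\ast_{\rm hom}}
\newcommand\TR{\mathrm{R}^\ast_{\rm hom}}
\newcommand\End{\mathrm{End}}
\newcommand\SO{\mathrm{SO}}
\newcommand\Spin{\mathrm{Spin}}
\newcommand\td{\mathrm{td}}

\begin{document}

\title[Tautological classes from classes of degree two]{Tautological classes on moduli of hyperk\"ahler manifolds from classes of degree two}
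\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bergeron and Li that, in cohomology, the tautological ring of the moduli space of polarized K3 surfaces is generated by Noether--Lefschetz cycles. First, an identity between Lefschetz operators reduces the problem to classes of degree two with local coefficients. Second, we show that these classes are carried by Noether--Lefschetz divisors. The method also gives their theorem for manifolds of K3$^{[2]}$-type, and their theorem on $\kappa$-classes of line bundles for all hyperk\"ahler manifolds with $b_2\geq 6$.
\end{abstract}
\maketitle

\section{Introduction}

In the cohomology of the moduli space of curves, all of Mumford's $\kappa$-classes are obtained by contracting powers of one class of degree one with local coefficients. This was shown by Kawazumi and Morita \cite{KaM}. We show that families of hyperk\"ahler manifolds behave similarly, with degree two in place of degree one. A question about $\kappa$-classes of arbitrary codimension then becomes a question about divisors.

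\subsection{The cohomological tautological conjecture}
Let $\cF_h$ be a moduli space of polarized hyperk\"ahler manifolds of dimension $2n$ and second Betti number $b_2$. Its cohomology contains three subrings
$$\NL(\cF_h)\subseteq\DR(\cF_h)\subseteq\TR(\cF_h).$$
They are generated respectively by the Noether--Lefschetz loci, by the $\kappa$-classes of line bundles on these loci, and by all their $\kappa$-classes (see \S\ref{S:kappa}). For the moduli space $\cK_g$ of polarized K3 surfaces of genus $g$, Marian, Oprea and Pandharipande \cite{MOP} conjectured that the corresponding subrings of the Chow ring coincide. Our first aim is a simple proof of \cite[Theorem 1]{BL}.

\begin{Theorem}[Bergeron--Li]\label{T1}
For every $g\geq 2$ we have $\NL(\cK_g)=\TR(\cK_g)$.
\end{Theorem}

After one step is replaced, the argument works in higher dimension.

\begin{Theorem}[cf.\ {\cite[Theorem 4.3.1]{BL}}]\label{T2}
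Assume that $b_2\geq 6$.
\begin{enumerate}
\item For every $n$ we have $\NL(\cF_h)=\DR(\cF_h)$.
\item If $n\leq 2$ and $b_2>8n+3$, then $\NL(\cF_h)=\TR(\cF_h)$. In particular this holds for $\mathrm{K3}^{[n]}$-type with $n\leq 2$.
\end{enumerate}
\end{Theorem}

Theorem \ref{T2} falls short of the statement in \cite{BL} in one respect: assertion (2) is stated there without the condition $n\leq 2$. No hyperk\"ahler manifold with $n\geq 3$ and $b_2>8n+3$ is known, and recent preprints exclude them for $n=3$ \cite{FWWZ} and for $n\geq 10$ \cite{FWZ}. Should such manifolds exist, we prove only (1) for them.

\subsection{Earlier proofs and the present one}
Bergeron and Li use Arthur's classification to show that cohomology with local coefficients consists of theta lifts in a range of degrees. They then multiply these lifts in a ring of Funke--Kudla--Millson forms. Their treatment of cup products had a gap. The erratum \cite{BLe} repairs it under stronger numerical hypotheses, which K3 surfaces and manifolds of K3$^{[2]}$-type satisfy. For K3 surfaces, Pandharipande and Yin \cite{PY} proved a version in the Chow ring. They obtain a decomposition of the small diagonal over the whole moduli space from the WDVV and Getzler relations in reduced Gromov--Witten theory.

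Our proof of Theorem \ref{T1} has three steps.
\begin{enumerate}
\item Multiplication by classes of degree two on the universal family is governed by classes of degree at most two on the base. This is linear algebra (Proposition \ref{P:rigid}).
\item These classes vanish on a Zariski open set, by the relation of Beauville and Voisin \cite{BV} on a \emph{single} K3 surface.
\item A class of degree two that vanishes generically is carried by divisors, and monodromy lets us take them to be Noether--Lefschetz divisors (Lemma \ref{L:generic}).
\end{enumerate}
For Theorem \ref{T2} we replace (2) and (3) by the observation that our classes extend to the moduli space of hyperk\"ahler metrics, which forces the same conclusion (Theorem \ref{T:restr}).

We use no result of \cite{BL}, \cite{BLe} or \cite{PY}. We do use the earlier theorem of \cite{BLMM} that ordinary divisor classes are spanned by Noether--Lefschetz divisors. It cannot be avoided, since for $\cF_h$ it is the codimension one case of the theorems above. We need no such surjectivity theorem in higher codimension or with local coefficients.

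Several ideas come from elsewhere. Bringing in the special cycles with coefficients of \cite{FM} through the Leray spectral sequence is the strategy of \cite{BL}. Step (2) is Voisin's argument for her multiplicative decomposition theorem \cite{Vo}, and the role of the small diagonal for $\kappa$-classes is explained in \cite{PY}. Lemma \ref{L:Kostant} is a case of Kostant's theorem \cite{Ko}, which we prove directly. Lemma \ref{L:curves} is a variant of an argument of Petersen \cite{Pe}. Characteristic classes on $\cK_g$ and on the moduli space of Einstein metrics are compared in \cite{GKT}.

\subsection{Organization of the paper}
Section 2 recalls the moduli spaces and their cycle classes, and Section 3 introduces coefficients. Section 4 contains the reduction to degree two. Theorem \ref{T1} is proved in Section 5. Sections 6 and 7 are needed only for Theorem \ref{T2}.

\subsection{Notation and conventions}
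We fix a hyperk\"ahler manifold $X$ of dimension $2n$ and write
$$\Lambda=H^2(X,\ZZ),\qquad V=H^2(X,\RR),\qquad H=H^\ast(X,\RR).$$
The Beauville--Bogomolov form $q(x)=(x,x)$ has signature $(3,b)$, where $b=b_2-3\geq 3$. We use real coefficients, which does not affect linear relations between rational classes. Moduli stacks are treated as orbifolds. A subscript on a group denotes a pointwise stabilizer.

\section{Moduli spaces and their cycle classes}

\subsection{Kappa classes}\label{S:kappa}
Let $\cF_h$ be a connected component of the moduli stack of deformations of $X$ with an ample class $h\in\Lambda$. It has dimension $b$. A primitive sublattice $\Sigma\subset\Lambda$ of signature $(1,r)$ containing $h$ gives finite maps $\cF_\Sigma\to\cF_h$, where $\cF_\Sigma$ is a component of the moduli stack of $\Sigma$-polarized manifolds on which $h$ is ample. The classes of their images generate $\NL(\cF_h)$.

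Let $\pi$ be the universal family over $\cF_\Sigma$. A \emph{$\kappa$-class} is a class
$$\pi_\ast\Big(\prod_i c_1(\cL_i)^{k_i}\prod_j c_j(T_\pi)^{l_j}\Big),$$
where the $\cL_i$ are any line bundles on the total space. The push-forwards of the $\kappa$-classes to $\cF_h$, for all $\Sigma$, generate $\TR(\cF_h)$. Those with all $l_j=0$ generate $\DR(\cF_h)$. The $\kappa$-classes of degree zero give the inclusion $\NL\subseteq\DR$.

We write $\lambda=c_1(\pi_\ast\Omega^2_\pi)$. The symplectic form shows that $T_\pi$ has Chern roots $-\lambda/2\pm y_1,\ldots,-\lambda/2\pm y_n$. In particular $c_1(T_\pi)=-n\lambda$.

\subsection{Level structures and special cycles}
The group $G=\Spin(\Lambda_\QQ)$ acts on the graded algebra $H$, extending its action on $V$ \cite{LL}. The monodromy group of $X$ is commensurable with the image of an arithmetic subgroup of $G$ \cite{Ve}. Fix a neat arithmetic group $\Gamma\subset G(\QQ)$ whose image is a normal subgroup of finite index in the monodromy group. For K3 surfaces we take this image to be a principal congruence subgroup.

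Let $F\to\cF_h$ be the resulting connected finite Galois cover. By the Torelli theorem \cite{Ve,Ma}, its coarse space is a Zariski open subset of the smooth variety $\Gamma_h\backslash D$, where $D$ is the period domain of $h^\perp$.

For a negative definite rational subspace $T\subset h^\perp$, let $D_T\subset D$ be the set of periods orthogonal to $T$. Let $Z_T$ be the pull-back of $\Gamma_{h,T}\backslash D_T$ to $F$. We call $Z_T$ a \emph{special cycle}; this includes $Z_0=F$. For $T\subset T'$ there is a finite unramified map $Z_{T'}\to Z_T$, called a \emph{special divisor} of $Z_T$ if $\dim T'/T=1$. The normal bundle of a special divisor has first Chern class $-\lambda$. Every $\cF_\Sigma$ is finitely covered by a special cycle, and every nonempty special cycle covers some $\cF_\Sigma$.

\subsection{Divisors and curves}
\begin{theorem}[\cite{BLMM}]\label{T:NL}
On a connected Shimura variety associated with $\SO(2,p)$, $p\geq 3$, the cohomology class of every divisor is a linear combination of classes of special divisors.
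\end{theorem}

The statement passes to Zariski open subsets by taking closures. We apply it to the $\cF_\Sigma$ of dimension at least three, and to $F$ for K3 surfaces. Thus, as in \cite{BL}, the monodromy group on $\Lambda$ is understood to be a congruence group. This holds for every known deformation type and is used nowhere else.

\begin{lemma}\label{L:curves}
The class of every algebraic cycle of dimension at most one on $\cF_h$ lies in $\NL(\cF_h)$.
\end{lemma}

\begin{proof}
Choose a Galois-equivariant smooth projective compactification of the coarse space of $F$, and an invariant ample class $\omega$ on it. The class of a point is a multiple of $\omega^b$. By hard Lefschetz and the Lefschetz $(1,1)$ theorem, an invariant curve class equals $\omega^{b-2}\eta$ for a unique, hence invariant, divisor class $\eta$. After restricting to $F$ and descending, our class becomes a product of divisor classes on $\cF_h$. Now apply Theorem \ref{T:NL}.
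\end{proof}

\section{Special divisors with coefficients}

\subsection{All local systems at once}
Let $B$ be a connected space with a homomorphism $\pi_1(B)\to\Gamma$. Each real algebraic representation $E$ of $G$ gives a local system $\bE$ on $B$. The algebra $\RR[G]$ of regular functions, with $G$ acting by left translation, is the union of its finite dimensional subrepresentations $E$. We put
$$A(B)=\varinjlim_{E\subset\RR[G]}H^\ast(B,\bE).$$
This is a graded-commutative algebra containing $H^\ast(B,\RR)$. The invariant projection $\RR[G]\to\RR$ gives a linear retraction $\alpha\mapsto\alpha^\natural$ onto $H^\ast(B,\RR)$, which commutes with pull-back and push-forward.

These coefficients make monodromy disappear. View $\RR[G]\otimes H$ as the space of regular maps $f:G\to H$. Then $f\mapsto(g\mapsto g^{-1}f(g))$ is an isomorphism of $G$-algebras
\begin{equation}\label{E:untwist}
\RR[G]\otimes H\cong\RR[G]\otimes H_{\rm triv},
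\end{equation}
where $H_{\rm triv}$ is $H$ with the trivial action.

\subsection{The algebra generated by special divisors}
For a special cycle $Z$, let $S(Z)\subset A(Z)$ be the subalgebra generated by $A^0(Z)$, by $\lambda$, and by the classes $i_\ast s$, where $i:Z'\to Z$ is a special divisor and $s\in A^0(Z')$.

\begin{lemma}\label{L:S}
\begin{enumerate}
\item Pull-back along $Z_{T'}\to Z_T$ maps $S(Z_T)$ into $S(Z_{T'})$.
\item If $\alpha\in S(Z)$, the push-forward of $\alpha^\natural$ to $\cF_h$ lies in $\NL(\cF_h)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A special divisor of $D_T$ either misses $D_{T'}$, meets it transversally in a special divisor, or contains it. By the excess intersection formula, the pull-back of $i_\ast s$ is therefore a finite sum of terms $i'_\ast s'$ and $-\lambda s''$, with $s'$ and $s''$ of degree zero.

(2) We use induction on $\dim Z$, and may assume that $\alpha$ is a monomial in the generators. If $\alpha=\lambda^js$ with $s\in A^0(Z)$, the push-forward is a multiple of $\lambda^j[Z]$, and $\lambda\in\NL(\cF_h)$ by Theorem \ref{T:NL}. Otherwise $\alpha=(i_\ast s)\beta=i_\ast(s\,i^\ast\beta)$ with $\beta\in S(Z)$. By (1) we have $s\,i^\ast\beta\in S(Z')$, so the induction hypothesis applies.
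\end{proof}

\section{Rigidity of the cup product}

\subsection{An identity between Lefschetz operators}
For $x\in V$ let $L_x$ be multiplication by $x$ on $H$. Write $\End^j H$ for the endomorphisms of degree $j$. If $\omega$ is a K\"ahler class, $L_\omega$ belongs to an $\mathfrak{sl}_2$-triple whose weights on $\End\, H$ are the degrees. Hence
\begin{equation}\label{E:inj}
[L_\omega,\,\cdot\,]\ \text{ is injective on }\End^jH\text{ for }j<0.
\end{equation}

\begin{lemma}\label{L:Kostant}
Let $d>0$, and let $a:V\to\End^{-d}H$ be a linear map such that $[L_x,a(y)]=[L_y,a(x)]$ for all $x,y$. Then there is $u\in\End^{-d-2}H$ with $a(x)=[L_x,u]$ for all $x$.
\end{lemma}

\begin{proof}
Choose a hyperk\"ahler metric with K\"ahler classes $\omega_1,\omega_2,\omega_3$. Harmonic forms give a Euclidean structure on $H$, and hence on $\End\, H$. Let $e_i=[L_{\omega_i},\,\cdot\,]$ and let $f_i$ be its adjoint. Every $\sum t_i\omega_i$ with $\sum t_i^2=1$ is a K\"ahler class for the same metric. Polarizing the corresponding $\mathfrak{sl}_2$-relation gives
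$$[e_i,f_j]+[e_j,f_i]=-2d\,\delta_{ij}\qquad\text{on }\End^{-d}H.$$
It follows that, for any $w_1,w_2,w_3\in\End^{-d}H$,
\begin{multline}\label{E:Bochner}
\sum_{i<j}|e_iw_j-e_jw_i|^2+\Big|\sum_i f_iw_i\Big|^2\\
-\sum_{i<j}|f_iw_j-f_jw_i|^2-\Big|\sum_i e_iw_i\Big|^2=d\sum_i|w_i|^2 .
\end{multline}
Indeed, the left side expands to
$$\sum_{i,j}\big(|e_iw_j|^2-|f_iw_j|^2\big)+\sum_{i,j}\big\langle([e_i,f_j]+[e_j,f_i])w_j,w_i\big\rangle=(3d-2d)\sum_i|w_i|^2.$$

Put $w_i=a(\omega_i)-e_iu$, with $u$ chosen to minimize $\sum|w_i|^2$. Minimality gives $\sum f_iw_i=0$, and the hypothesis gives $e_iw_j=e_jw_i$. So \eqref{E:Bochner} forces $w_i=0$. Finally $e_1(a(x)-[L_x,u])=[L_x,w_1]=0$ for all $x$, and we conclude by \eqref{E:inj}.
\end{proof}

\subsection{The Leray spectral sequence}\label{S:Leray}
Let $\pi:U\to B$ be an oriented smooth bundle with fiber $X$, whose monodromy on $H$ is given by a homomorphism $\pi_1(B)\to\Gamma$. Put $A=A(B)$. By \eqref{E:untwist}, the Leray spectral sequence is a spectral sequence of algebras
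$$E_2=A\otimes H\ \Longrightarrow\ A(U).$$
Fix a characteristic class $\tau\in H^{4n}(U,\QQ)$ of the vertical tangent bundle with $\pi_\ast\tau=1$. We take the Euler class divided by $24$ if $n=1$, and $\widehat{A}_n/(n+1)$ otherwise.

The map $\pi^\ast:A\to A(U)$ has the left inverse $\pi_\ast(\tau\,\cdot\,)$, so no differential hits the bottom row. Since $H^1=0$, we get an exact sequence
\begin{equation}\label{E:deg2}
0\to A^2\to A^2(U)\to A^0\otimes V\to 0 .
\end{equation}
For $x\in V$, let $\tilde x\in A^2(U)$ be the unique lift of $1\otimes x$ such that
\begin{equation}\label{E:norm}
\pi_\ast(\tau\tilde x)=0.
\end{equation}
These lifts are linear in $x$ and compatible with base change.

The spectral sequence degenerates, by the argument of \cite{De}. A first nonzero differential $d_r$ would be an element of $A^r\otimes\End^{1-r}H$ commuting with every $L_x$, which \eqref{E:inj} forbids. So there are isomorphisms of graded $A$-modules $A(U)\cong A\otimes H$ inducing the identity on $E_2=E_\infty$. We call them \emph{trivializations}. For degree reasons, every trivialization identifies $1$ with $1\otimes 1$ and $\pi_\ast$ with $\mathrm{id}\otimes\int_X$. It identifies multiplication by $\tilde x$ with an operator
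\begin{equation}\label{E:op}
L_x+\sum_{k\geq 1}a_k(x),\qquad a_k(x)\in A^k\otimes\End^{2-k}H .
\end{equation}

\begin{proposition}\label{P:rigid}
Let $S\subset A$ be a graded subalgebra. Suppose that $a_1$ and $a_2$ have coefficients in $S$ for some trivialization. Then there is a trivialization, congruent to it modulo $A^{\geq 3}$, for which all the $a_k$ have coefficients in $S$.
\end{proposition}

\begin{proof}
Suppose that $k\geq 3$ and that $a_1,\ldots,a_{k-1}$ have coefficients in $S$. The operators \eqref{E:op} commute with each other, so
$$[L_x,a_k(y)]-[L_y,a_k(x)]=-\sum_{0<i<k}[a_i(x),a_{k-i}(y)]\in S^k\otimes\End\, H .$$
Apply Lemma \ref{L:Kostant}, with $d=k-2$, to the coordinates of $a_k$ in a basis of $A^k/S^k$. We obtain $u\in A^k\otimes\End^{-k}H$ such that $a_k(x)-[L_x,u]$ has coefficients in $S$ for all $x$. Composing the trivialization with $1+u$ leaves $a_1,\ldots,a_{k-1}$ unchanged and replaces $a_k(x)$ by this difference. The process ends because $a_k=0$ for $k>4n+2$.
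\end{proof}

\subsection{Reduction to degree two}
Now let $\pi:U\to F$ be the universal family and put $S=S(F)$. Call a trivialization \emph{good} if $a_1$ and $a_2$ have coefficients in $S$. Let $R\subset A(U)$ be the $S$-subalgebra generated by the classes $\tilde x$.

\begin{proposition}\label{P:crit}
Suppose that a good trivialization exists, and modify it as in Proposition \ref{P:rigid}.
\begin{enumerate}
\item We have $\NL(\cF_h)=\DR(\cF_h)$.
\item If all the $c_j(T_\pi)$ lie in $R$, then $\NL(\cF_h)=\TR(\cF_h)$.
\item If $V$ generates the algebra $H$, then $R=S\otimes H$ and $c_{2n}(T_\pi)\in R$.
\end{enumerate}
\end{proposition}

\begin{proof}
The $S$-module $S\otimes H$ contains $1$ and is stable under the $\tilde x$. So it contains $R$, and $\pi_\ast R\subset S$.

To prove (1) and (2), let $\kappa$ be a $\kappa$-class on $\cF_\Sigma$, involving no $c_j(T_\pi)$ in case (1). If $\dim\cF_\Sigma\leq 2$, its push-forward is a multiple of $[\cF_\Sigma]$ or is covered by Lemma \ref{L:curves}. Otherwise, pull back to a special cycle $Z$ covering $\cF_\Sigma$. By \eqref{E:deg2}, every line bundle $\cL$ occurring in $\kappa$ satisfies
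$$c_1(\cL)=\sum_i s_i\tilde x_i+\pi^\ast\eta,\qquad s_i\in A^0(Z),\quad\eta\in A^2(Z).$$
By \eqref{E:norm}, $\eta=\pi_\ast(\tau c_1(\cL))$. This is a divisor class coming from $\cF_\Sigma$, so $\eta\in S(Z)$ by Theorem \ref{T:NL}. Hence $\kappa$ is an $S(Z)$-linear combination of pull-backs of elements of $\pi_\ast R$. By Lemma \ref{L:S}, it lies in $S(Z)$, and the push-forward of $\kappa=\kappa^\natural$ lies in $\NL(\cF_h)$.

For (3), choose monomials $m_i$ in the $\tilde x$ that lift a basis of $H$. They differ from that basis by a unipotent matrix over $S$, so $R=S\otimes H$. The matrix $(\pi_\ast(m_im_j))$ is invertible over $S$, being block triangular with the Poincar\'e pairing of $X$ on the antidiagonal. So the dual basis $m_i^\vee$ lies in $R$. By the Leray--Hirsch theorem, $A(U\times_FU)=A(U)\otimes_AA(U)$. The diagonal acts as the identity correspondence, so its class is $\sum m_i\otimes m_i^\vee$. Restricting to the diagonal gives $c_{2n}(T_\pi)=\sum m_im_i^\vee\in R$.
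\end{proof}

\section{The universal K3 surface}

In this section $n=1$, so that $b=19$ and $\tau=c_2(T_\pi)/24$.

\subsection{Classes that vanish generically}
\begin{lemma}\label{L:generic}
A class in $A^2(F)$ that vanishes on a dense Zariski open subset lies in $S(F)$.
\end{lemma}

\begin{proof}
Removing a subvariety of codimension two does not change $A^2(F)$. By the Gysin sequence, the class is therefore a sum of Gysin images of sections $s\in A^0(C^\circ)$, where $C\subset F$ is an irreducible divisor and $C^\circ$ is a smooth dense open subset of $C$.

Suppose that $C$ is the image of a special divisor $i:Z\to F$. The pull-back of $s$ is a flat section on a dense Zariski open subset of the smooth variety $Z$, so it extends to $Z$. The Gysin image thus lies in $i_\ast A^0(Z)\subset S(F)$.

Otherwise, a very general point of $C$ has transcendental lattice $h^\perp$, of rank $21$. Its field of Hodge endomorphisms is $\QQ$. Indeed, a larger field would confine the period to one of countably many eigenspaces of dimension at most $10$, whereas $\dim C=18$. By Zarhin \cite{Za}, its Hodge group is then $\SO(h^\perp)$. The connected algebraic monodromy group of $C^\circ$ is normal in this simple group \cite{An}, and it is nontrivial because the period map is not constant. So the monodromy of $C^\circ$ is Zariski dense in $G_h$, and $A^0(C^\circ)=A^0(F)$. The Gysin image is then $s\cdot[C]$, which lies in $S(F)$ by Theorem \ref{T:NL}.
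\end{proof}

\subsection{Proof of Theorem \ref{T1}}
On the cube of a projective K3 surface, Beauville and Voisin \cite{BV} proved the rational equivalence
$$\Delta_{123}=\Delta_{12}\tau_3+\Delta_{13}\tau_2+\Delta_{23}\tau_1-\tau_1\tau_2-\tau_1\tau_3-\tau_2\tau_3 .$$
Here the $\Delta$'s are diagonals and $\tau_i$ is the pull-back of $c_2/24$ from the $i$-th factor. By spreading out \cite[Theorem 10.19]{Vb}, the relation holds on $U\times_FU\times_FU$ over a dense Zariski open subset of $F$. Multiply it by the pull-backs of $\tilde x,\tilde y,\tilde z$ from the three factors and push forward to the base. By \eqref{E:norm}, every term on the right gives zero. Lemma \ref{L:generic} now shows that
$$\pi_\ast(\tilde x\tilde y\tilde z)\in S(F)\qquad\text{for all }x,y,z\in V.$$

Let $(x_i)$ and $(y_i)$ be dual bases of $V$, and use the trivialization given by $1$, the $\tilde x_i$, and $\tau$. By \eqref{E:norm} again, modulo $A^{\geq 3}$ we have
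$$\tilde x\tilde y\equiv(x,y)\tau+\sum_i\pi_\ast(\tilde x\tilde y\tilde y_i)\,\tilde x_i,\qquad \tilde x\tau\equiv 0 .$$
So this trivialization is good. We have $c_1(T_\pi)=-\lambda\in R$, and $c_2(T_\pi)\in R$ by Proposition \ref{P:crit}(3). The theorem follows from Proposition \ref{P:crit}(2). \qed

\section{A restriction theorem in degree two}

In this section $b\geq 4$. We prove a substitute for the Beauville--Voisin relation.

\subsection{Walls}
Let $\DD$ be the symmetric space of positive $3$-planes $P\subset V$. The map $P\mapsto P\cap h^\perp$ identifies $\{P:h\in P\}$ with $D$. Let $\Delta\subset\Lambda$ be a finite union of $\Gamma$-orbits of negative vectors, no two of them proportional. The \emph{walls}
$$\DD_\delta=\{P:P\perp\delta\},\qquad\delta\in\Delta,$$
form a locally finite family of submanifolds of codimension $3$, and two walls meet in codimension $6$ if at all. An orientation of the tautological bundle of $3$-planes co-orients them. Let $\DD^\circ$ be their complement. We assume that the preimage of $F$ in $D$ lies in $\DD^\circ$.

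\begin{theorem}\label{T:restr}
Let $E$ be a finite dimensional representation of $G$ and let $a\in H^2(\Gamma\backslash\DD^\circ,\bE)$. Then $a|_F$ is a sum of classes $i_\ast s$, where $i:Z\to F$ is a special divisor and $s\in H^0(Z,\bE)$.
\end{theorem}

The idea is to recover $a$ from its residues along the walls by smoothing them out. At each finite stage the result is carried by special divisors, and the error tends to zero.

\subsection{Classical facts on $\Gamma$}
We may take $E$ irreducible. We give $\bE$ its usual $G(\RR)$-invariant metric \cite[II.2]{BW}. Write $v_P$ for the orthogonal projection of $v\in V$ to $P$. The distance from $P$ to $\DD_\delta$ is an increasing unbounded function of $q(\delta_P)/|q(\delta)|$.

\begin{lemma}\label{L:classical}
\begin{enumerate}
\item The map $H^3_{(2)}(\Gamma\backslash\DD,\bE)\to H^3(\Gamma\backslash\DD,\bE)$ is injective.
\item We have $H^1(\Gamma\backslash\DD,\bE)=H^2(\Gamma\backslash\DD,\bE)=0$.
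\item The number of walls within a fixed distance of $P$ is a square integrable function on $\Gamma\backslash\DD$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Zucker's comparison theorem \cite[\S 6]{Zu}. Let $\mu$ be a highest weight of the complexification of $E$, and let $\rho$ be the half sum of the positive roots. Suppose that, for every Weyl group element $w$ of length at most $c$, the restriction of $w(\mu+\rho)$ to a maximal $\QQ$-split torus is a strictly positive combination of the simple $\QQ$-roots. Then $H^j_{(2)}\to H^j$ is bijective for $j\leq c$ and injective for $j=c+1$.

Here the $\QQ$-root system is $B_r$, where $r\leq 3$ is the Witt index of $\Lambda$. Positivity means that the first $r$ partial sums of the standard coordinates are positive. Since $\dim V\geq 7$, the vector $\mu+\rho$ begins with $l_1>l_2>l_3>0$. After at most two simple reflections, the first coordinate is one of these three numbers. At most one of the next two coordinates is negative, and it is then smaller in absolute value than the first. So we may take $c=2$, which proves (1).

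It also follows that classes of degree $1$ and $2$ are represented by square integrable harmonic forms. In degrees below the real rank, which is $3$, such forms are $G(\RR)$-invariant and exist only for trivial $E$, by the vanishing theorem of Borel--Wallach and Zuckerman \cite[V.3]{BW}. As $\DD$ has no invariant forms of degree $1$ or $2$, we get (2).

The function in (3) is bounded by a multiple of $\sum_{v\in\Lambda}e^{q(v)-2q(v_P)}$. The square of this sum is a theta series in two vector variables. By Weil's convergence criterion \cite{We} it is integrable if $\dim V-r>3$, which holds here.
\end{proof}

\subsection{Proof of Theorem \ref{T:restr}}
Let $c$ be a $2$-cycle on $F$, with coefficients in $\bE^\vee$, on which all the classes $i_\ast s$ vanish. We must show that $\langle a,c\rangle=0$.

\medskip\noindent\emph{Step 1: residues.}
Lift $a$ to $\DD^\circ$, and let $r_\delta\in E$ be its value on a small $2$-sphere linking $\DD_\delta$. This is well defined because the other walls do not disconnect $\DD_\delta$. We have $r_{\gamma\delta}=\gamma r_\delta$ for $\gamma\in\Gamma$, so $r_\delta$ is fixed by $G_\delta(\RR)$ by Borel's density theorem. Consider the closed currents of degree three
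$$W_\delta=[\DD_\delta]\otimes r_\delta,\qquad W=\sum_{\delta\in\Delta}W_\delta .$$
Let $C$ be a $3$-chain on $\Gamma\backslash\DD$ with coefficients in $\bE^\vee$, in general position with respect to the walls. Removing small balls around its intersections with the walls gives
\begin{equation}\label{E:res}
\langle a,\partial C\rangle=\int_CW .
\end{equation}
In particular $W$ vanishes on cycles, so it is exact on $\Gamma\backslash\DD$. By Lemma \ref{L:classical}(2) we can choose $C$ so that $\partial C$ is the image of $c$. We fix such a chain.

\medskip\noindent\emph{Step 2: smoothing.}
Let $\Box$ be the Laplacian on $\bE$-valued forms. Let $\varphi$ be an even function on $\RR$ with $\varphi(0)=1$, whose Fourier transform is smooth and compactly supported. Put $\psi(s)=(1-\varphi(s))/s^2$ and
$$K_\varphi=\varphi(\sqrt\Box),\qquad Q_\varphi=d^\ast\psi(\sqrt\Box).$$
Both $\varphi$ and $\psi$ are entire of exponential type. By finite propagation speed for the wave equation \cite{CGT}, the two operators enlarge supports by a bounded distance. They therefore act on all currents, compatibly on $\DD$ and on $\Gamma\backslash\DD$. They commute with $G(\RR)$. The form $K_\varphi W_\delta$ is smooth, $Q_\varphi W_\delta$ is smooth off $\DD_\delta$ by elliptic regularity, and
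\begin{equation}\label{E:homotopy}
W_\delta-K_\varphi W_\delta=d\,Q_\varphi W_\delta .
\end{equation}
Summing over $\delta$ and using \eqref{E:res} and Stokes' formula, we get
\begin{equation}\label{E:Stokes}
\langle a,c\rangle=\int_CK_\varphi W+\int_cQ_\varphi W .
\end{equation}

\medskip\noindent\emph{Step 3: the form $K_\varphi W_\delta$ restricts to zero on $D$.}
The cotangent space of $\DD$ at $P$ is $P\otimes P^\perp$. Let $\cI\subset\wedge^3T^\ast\DD$ be the homogeneous subbundle spanned by the elements
$$(p_1\otimes\nu)\wedge(p_2\otimes\nu)\wedge(p_3\otimes\nu),\qquad\nu\in P^\perp,$$
where $p_1,p_2,p_3$ is a basis of $P$. This is the type of the forms of Kudla and Millson \cite{KuM}. The conormal space of $\DD_\delta$ is $P\otimes\delta$, so $W_\delta$ is a distributional section of $\cI\otimes\bE$.

Lift forms to functions on $G(\RR)$. By Kuga's lemma \cite[II.2]{BW}, $\Box$ then acts on each coordinate separately, as a constant minus the Casimir operator. So $\Box$ commutes with the orthogonal projection onto $\cI\otimes\bE$, and $K_\varphi W_\delta$ is again a section of $\cI\otimes\bE$. At a point of $D$ we may take $p_1=h$, and $h\otimes\nu$ is conormal to $D$. Hence every section of $\cI\otimes\bE$ restricts to zero on $D$.

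\medskip\noindent\emph{Step 4: the last term of \eqref{E:Stokes} vanishes.}
Let $\beta_\delta$ be the restriction of $Q_\varphi W_\delta$ to $D\smallsetminus\DD_\delta$. It is $\Gamma_{h,\delta}$-invariant, and it is closed by Step 3 and \eqref{E:homotopy}. Let $\delta'$ be the projection of $\delta$ to $h^\perp$, a negative vector. For $P\in D$ we have
$$q(\delta_P)=\frac{(\delta,h)^2}{q(h)}+q(\delta'_P).$$
On the support of $\beta_\delta$ the left side is bounded, independently of $\delta$. So $\beta_\delta$ is supported in a tube of bounded radius around $D_{\delta'}$. Moreover $\beta_\delta=0$ unless $(\delta,h)$ lies in a fixed finite set. This leaves finitely many $\Gamma_h$-orbits of $\delta$, since the vectors of a given nonzero norm in a lattice form finitely many orbits.

We treat one orbit at a time. The exponential map identifies $\Gamma_{h,\delta}\backslash D$ with the normal bundle of $\Gamma_{h,\delta}\backslash D_{\delta'}$, and the $\Gamma_h$-translates of a bounded tube are locally finite.

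If $(\delta,h)\neq 0$, the wall misses $D$, so $\beta_\delta$ is smooth on $D$. By the Thom isomorphism, $\beta_\delta$ is a Thom form times a flat section $s$, plus the differential of a form supported in a bounded tube. Its sum over the orbit therefore has class $i_\ast s$.

If $(\delta,h)=0$, then $\beta_\delta$ is defined off the zero section. Integrating radially from infinity gives a primitive there, again supported in a bounded tube. Since $F$ avoids the walls, the sum over the orbit is exact on $F$.

In both cases the integral over $c$ is zero. Thus $\langle a,c\rangle=\int_CK_\varphi W$ for every $\varphi$.

\medskip\noindent\emph{Step 5: passage to the limit.}
Fix $\varphi$ and put $\Phi=K_\varphi W$. The pointwise norm of $K_\varphi W_\delta$ is $G_\delta(\RR)$-invariant and has compact support modulo $G_\delta(\RR)$, so it is bounded. By Lemma \ref{L:classical}(3), $\Phi$ is square integrable on $\Gamma\backslash\DD$. It is exact because $W$ is. By Lemma \ref{L:classical}(1) it has a square integrable primitive, so its harmonic projection is zero.

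Now use the functions $\varphi_t(s)=\varphi(ts)\varphi(s)$. By the spectral theorem, $K_{\varphi_t}W=\varphi(t\sqrt\Box)\Phi$ tends to zero in $L^2$ as $t\to\infty$, and so do its images under all powers of $\Box$. By elliptic estimates it tends to zero uniformly on compact sets. Therefore
$$\langle a,c\rangle=\lim_{t\to\infty}\int_CK_{\varphi_t}W=0 .$$
This proves the theorem. \qed

\section{Universal families in higher dimension}

\subsection{Moduli of hyperk\"ahler metrics}
The hyperk\"ahler metrics of volume one on the manifold underlying $X$, taken up to diffeomorphism, form an orbifold that carries a universal bundle (see \cite{Lo}). The period of a metric is the positive $3$-plane spanned by its K\"ahler classes. We use two theorems of Amerik and Verbitsky.
\begin{enumerate}
\item The period map identifies each component of the Teichm\"uller space of such metrics with the set of $P\in\DD$ that are orthogonal to no member of a certain monodromy-invariant set of negative vectors of $\Lambda$, the MBM classes \cite[\S 4]{AV1}.
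\item If $b_2\geq 6$, the primitive MBM classes form finitely many monodromy orbits \cite{AV2}.
\end{enumerate}
Let $\Delta$ contain one vector from each pair $\pm\delta$ of primitive MBM classes. The choice can be made $\Gamma$-invariant because $\Gamma$ is neat. At level $\Gamma$ we obtain an orbifold $\cM$ with coarse space $\Gamma\backslash\DD^\circ$, carrying a bundle as in \S\ref{S:Leray}. By Yau's theorem, the polarization determines a hyperk\"ahler metric on each fiber of $U\to F$. Hence $U$ is pulled back from this bundle along a map $F\to\cM$, which on periods is the inclusion $D\subset\DD$.

\subsection{Proof of Theorem \ref{T2}}
If $b=3$, Theorem \ref{T:NL} and Lemma \ref{L:curves} show that every algebraic class on $\cF_h$ lies in $\NL(\cF_h)$. So assume that $b\geq 4$.

Since the walls have codimension three, Lemma \ref{L:classical}(2) gives $A^1(\cM)=0$. By Theorem \ref{T:restr}, $A^2(\cM)$ restricts into $S=S(F)$. Thus \emph{any} trivialization over $\cM$ pulls back to a good trivialization over $F$. Proposition \ref{P:crit}(1) gives assertion (1).

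For (2), the case $n=1$ is Theorem \ref{T1}. Let $n=2$ and $b_2>19$. By Guan \cite{Gu}, $b_2=23$ and $X$ has the Betti numbers of a Hilbert square of a K3 surface. As $\mathrm{Sym}^2V$ injects into $H^4$, the algebra $H$ is generated by $V$. We have $\int_Xc_4=324$, and $\chi(\cO_X)=3$ then gives $\int_Xc_2^2=828$.

Write $c_j=c_j(T_\pi)$. The Chern roots in \S\ref{S:kappa} give $c_1=-2\lambda$ and $c_3=\lambda^3-\lambda c_2$, and $c_4\in R$ by Proposition \ref{P:crit}(3). It remains to show that $c_2\in R$.

The Pontryagin class $c_1^2-2c_2$ comes from the bundle over $\cM$. So its components in $A^0\otimes H^4$ and $A^2\otimes H^2$ have coefficients in $S$, and the modification in Proposition \ref{P:rigid} does not change them. Since $R=S\otimes H$, we can write
$$c_2=r+\pi^\ast z,\qquad r\in R,\quad z\in A^4(F).$$
The nonzero direct images of $\cO_U$ are line bundles with first Chern classes $0$, $-\lambda$ and $-2\lambda$. As in \cite{GK}, the Grothendieck--Riemann--Roch theorem therefore gives $\pi_\ast\td_6\in\RR\lambda^2$. Now
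$$60480\,\td_6=10c_2^3-9c_2c_4+\lambda^2\gamma,$$
where $\gamma$ has the degree of a point of the fiber, so that $\pi_\ast\gamma$ is a constant. Hence $\pi_\ast(10c_2^3-9c_2c_4)\in S$. Substituting $c_2=r+\pi^\ast z$ and using $\pi_\ast R\subset S$, we find
$$(30\cdot 828-9\cdot 324)\,z\in S .$$
So $z\in S$ and $c_2\in R$. We conclude by Proposition \ref{P:crit}(2). \qed

\subsection{Further remarks}
For $n\geq 3$ the argument controls the classes of line bundles completely. It does not control the components of $c_j(T_\pi)$ of degree greater than two on the base. This is the reason for the condition $n\leq 2$ in Theorem \ref{T2}(2). For the same reason we make no claim about the partial results on Chern classes in higher dimension in \cite[Theorem 8.3.1]{BL}.

\end{document}
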